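\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\Rank}{\operatorname{R}}
\newcommand{\Brank}{\underline{\operatorname{R}}}
\DeclareMathOperator{\edeg}{edeg}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{Optimal Degeneration Order and Constant Error Degree\\ for Tensors with Three Commuting Slices}
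\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tensor of border rank $r$ is the limit of a polynomial curve of tensors of rank at most $r$. The error degree measures the degree of such a curve, and the degeneration order measures the cancellation needed among its $r$ rank one terms.

Ganesh, Koiran and Oliveira recently bounded both quantities by $O(r^3)$ for tensors of format $m\times n\times 3$ and border rank $r\le\min(m,n)$ whose first slice has rank $r$. Under the same hypotheses, we show that the error degree is at most $2$ and that the degeneration order is at most $r-1$. The second bound is attained for every $r$. We also determine the degeneration order of each such tensor within a factor of $2$, in terms of Jordan block sizes.

The bound on the error degree comes from a quantitative Motzkin--Taussky theorem: any two commuting complex matrices have simultaneously diagonalizable perturbations of degrees at most $1$ and $2$ in $\e$, whatever their size.
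\end{abstract}

\tableofcontents

%==========================================================
\section{Introduction}
%==========================================================

The rank $\Rank(T)$ of a tensor $T\in\bC^{m\times n\times p}$ is the least number of terms $u\otimes v\otimes w$ that add up to $T$. Rank can jump upwards in a limit, and algorithms for matrix multiplication have long taken advantage of this~\cite{Bini80,BCS97}. The cost of turning an approximate decomposition into an exact one is governed by two parameters, which we recall in the form used in~\cite{GKO26}.

\begin{definition}[Border rank and degeneration order]
A \emph{border decomposition} of $T$ of length $r$ and order $q$ is an identity
\[
\sum_{i=1}^r u_i(\e)\otimes v_i(\e)\otimes w_i(\e)=\e^qT+\e^{q+1}Q(\e)
\]
in which all entries lie in $\bC[\e]$. The least possible length is the \emph{border rank} $\Brank(T)$. The least order of a decomposition of length $\Brank(T)$ is the \emph{degeneration order} $\ord(T)$.
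\end{definition}

\begin{definition}[Error degree]
The \emph{error degree} $\edeg(T)$ is the least degree of a polynomial curve $T(\e)$ such that $T(0)=T$ and $\Rank(T(\e))\le\Brank(T)$ for all but finitely many $\e\in\bC$.
\end{definition}

For arbitrary tensors, the known bounds on these parameters are exponential and go back to Lehmkuhl and Lickteig~\cite{LL89}. The survey of Dutta and Lysikov~\cite{DL25} asks for better bounds on error degrees. Ganesh, Koiran and Oliveira~\cite{GKO26} obtained polynomial bounds within the following class.

\paragraph{Classes of 3-tensors.} We write $T=[T_1,\dots,T_p]$, where the $m\times n$ matrices $T_k$ are the slices of $T$.

\begin{definition}[Rank generic tensors~\cite{GKO26}]
An \emph{$(r,3)$-generic factorization} of $T$ consists of matrices $F\in\bC^{m\times r}$ and $F'\in\bC^{r\times n}$ of rank $r$, and a tensor $Z\in\bC^{r\times r\times p}$ with $Z_1$ invertible, such that $T_k=FZ_kF'$ for every $k$.
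\end{definition}

The first main theorem of~\cite{GKO26} concerns $p=3$. It states that if $Z_2Z_1^{-1}$ and $Z_3Z_1^{-1}$ commute, then $\Brank(T)=r$ and
\begin{equation}\label{eq:old}
\edeg(T)\le (r-1)^3+(r-1)^2,\qquad \ord(T)\le 2(r-1)^3+3(r-1)^2+3(r-1).
\end{equation}
Commutativity is necessary for $\Brank(T)=r$, by Strassen's equations~\cite{Strassen83}. Our main result keeps these hypotheses and improves both estimates.

\begin{theorem}\label{thm:main}
Let $T\in\bC^{m\times n\times 3}$ have an $(r,3)$-generic factorization in which $Z_2Z_1^{-1}$ and $Z_3Z_1^{-1}$ commute. Then $\Brank(T)=r$,
\[
\edeg(T)\le 2\qquad\text{and}\qquad \ord(T)\le r-1.
\]
For every $r\geq 1$, some tensor of this kind has $\ord(T)=r-1$.
\end{theorem}

The bound on the order is thus optimal. The bound on the error degree is within $1$ of optimal, since error degree $0$ means that rank and border rank agree.

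Our second result estimates the order of each individual tensor, and allows more slices. For commuting matrices $A,B$, let $\ell(A,B)$ be the largest size of a Jordan block of a linear combination of $A$ and $B$. A matrix is \emph{1-regular} if it has one Jordan block per eigenvalue.

\begin{theorem}\label{thm:order}
Let $T\in\bC^{m\times n\times p}$, $p\ge3$, have an $(r,3)$-generic factorization. Suppose that $A=Z_2Z_1^{-1}$ and $B=Z_3Z_1^{-1}$ commute, and that every $Z_kZ_1^{-1}$ is a polynomial in $A$ and $B$. Put $\ell=\ell(A,B)$. Then $\Brank(T)=r$ and
\[
\ell-1\le\ord(T)\le\min(2\ell-2,\;r-1).
\]
If $A$ is 1-regular, then $\ord(T)=\ell-1$.
\end{theorem}

\paragraph{Comparison with previous work \& debordering.}
To our knowledge, \eqref{eq:old} was the best available estimate in the setting of Theorem~\ref{thm:main}. The second main theorem of~\cite{GKO26} gives $\edeg(T)\le1$ and $\ord(T)\le r-1$ for any $p$, provided that the matrices $Z_kZ_1^{-1}$ commute and $Z_2Z_1^{-1}$ is 1-regular. In that situation they are all polynomials in $Z_2Z_1^{-1}$. Theorem~\ref{thm:order} therefore extends the bound $r-1$ to a larger class, and computes the order exactly in the 1-regular case. It is also asked in~\cite{GKO26} whether the error degree is always bounded by the degeneration order. This holds for all tensors of Theorem~\ref{thm:main} (Corollary~\ref{cor:compare}).

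Interpolation~\cite{Bini80,CJZ18} turns Theorem~\ref{thm:main} into the bound $\Rank(T^{\otimes N})\le(2N+1)r^N$, where~\eqref{eq:old} gives $O(Nr^{N+3})$. The case $N=1$ is not new, because every complex $r\times r\times3$ tensor has rank at most $2r-1$; see~\cite{SMS08}. Some authors allow no exceptional value $\e\ne0$ in the definition of error degree~\cite{CJZ18,DL25}. That stricter quantity is at most $2\ord(T)$~\cite{CJZ18,GKO26}, so we obtain the bound $2r-2$ for it. Our constant bound is for the definition given above.

\paragraph{Overcomplete setting.}
The cubic bounds are carried over in~\cite{GKO26} to $n\times n\times3$ tensors with a commuting extension of size $r\ge n$. The same transfer applies to our bounds (Section~\ref{sec:over}).

\subsection{The Motzkin--Taussky Theorem}

Motzkin and Taussky~\cite{MT55} proved that every pair of commuting complex matrices is a limit of simultaneously diagonalizable pairs. We show that the limit can be taken along a curve of degree at most two.

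\begin{theorem}\label{thm:MT}
Let $A,B\in M_r(\bC)$ commute. There are $A_1,B_1,B_2\in M_r(\bC)$ such that
\[
A+\e A_1\qquad\text{and}\qquad B+\e B_1+\e^2B_2
\]
are simultaneously diagonalizable for all but finitely many $\e\in\bC$.
\end{theorem}

Our proofs do not use the classical theorem.

\subsection{Proof Overview}

The argument of~\cite{GKO26}, which builds on that of Guralnick~\cite{Guralnick92}, makes one matrix 1-regular and writes the other as a polynomial in it. The coefficients of this polynomial have poles in $\e$, and clearing them is expensive. We instead perturb $A$ so that its whole centralizer follows the perturbation.

Suppose that $A$ is nilpotent, so that it is multiplication by $x$ on $\bigoplus_i\bC[x]/(x^{\lambda_i})$. We replace the powers $x^{\lambda_i}$ by squarefree polynomials $f_i(x,\e)$, each of which divides the preceding one. This is the familiar deformation of a nilpotent matrix inside its sheet~\cite{BK79}. Every matrix $B$ commuting with $A$ then lifts, and it remains to diagonalize the lift on the eigenspaces of the perturbed $A$. For this we add a matrix which is scalar on each Jordan block, as in Guralnick's argument.

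For the degeneration order, we take the roots of the $f_i$ of size $\e$ or $\e^2$, according to the gaps between block sizes. If $A$ is generic in the span of $A$ and $B$, the spectral projectors then have poles of order at most $r-1$.

For the error degree, we build the $f_i$ from factors $x^\mu-k\e$, which correspond to the corner perturbation of a Jordan block used in~\cite{GKO26}. The obvious lift of $B$ may have large degree. We show that, after a conjugation by power series, some other lift has degree two. By scaling, it is enough to do this for $B$ close to $0$. The implicit function theorem then reduces the problem to a triangular linear system. Finally we remove the conjugation without raising the degree. This last step is a matrix version of the elementary modifications of vector bundles used in the theory of spectral curves~\cite{Beauville90}, combined with the predictable degree property of minimal polynomial bases~\cite{Forney75}.

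\subsection{Further work}

We do not know whether the error degree in Theorem~\ref{thm:main} is always at most $1$. This is the case for 1-regular matrices by~\cite{GKO26}, and for graded pairs by Proposition~\ref{prop:graded}. We also do not know whether $\ord(T)=\ell-1$ holds throughout Theorem~\ref{thm:order}. Like~\cite{GKO26}, we need $Z_1$ to be invertible, and our results do not improve the bound of~\cite{LL89} for arbitrary tensors.

\subsection{Organization of the paper}

Section~\ref{sec:prelim} contains the notation and the tools on matrices and tensors. Section~\ref{sec:asd} constructs the perturbations and proves Theorem~\ref{thm:MT}. Section~\ref{sec:border} proves the lower bound on the order and derives Theorems~\ref{thm:main} and~\ref{thm:order}.

%==========================================================
\section{Preliminaries}\label{sec:prelim}
%==========================================================

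The following conventions are in force throughout.
\begin{itemize}
\item $\cO=\bC[[\e]]$, $K=\bC((\e))$, and $\nu$ is the $\e$-adic valuation. The valuation of a matrix is the least valuation of its entries.
\item $E_{ij}$ is a matrix unit, $D_k=\diag(1,2,\dots,k)$, and $W_k=\sum_{i<k}E_{i,i+1}$ is the nilpotent Jordan block of size $k$.
\item $[X,Y]=XY-YX$. In particular $[W_k,D_k]=W_k$.
\end{itemize}

\subsection{The centralizer of a nilpotent matrix}\label{sec:centralizer}

Let $A\in M_r(\bC)$ be nilpotent, with Jordan blocks of sizes $\lambda_1\ge\dots\ge\lambda_s$. We identify $\bC^r$ with $\bigoplus_{i=1}^s\bC[x]/(x^{\lambda_i})$ and $A$ with multiplication by $x$. A matrix $B$ commuting with $A$ is an endomorphism of this $\bC[x]$-module. It is therefore given by an $s\times s$ matrix whose $(i,j)$ entry, mapping summand $j$ to summand $i$, has the form
\begin{equation}\label{eq:centralizer}
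b_{ij}(x)\,x^{\max(\lambda_i-\lambda_j,\,0)},\qquad b_{ij}\in\bC[x].
\end{equation}

\begin{lemma}\label{lem:generic}
Let $A,B$ be commuting nilpotent matrices. For all but finitely many $t\in\bC$, the matrix $A_t=A+tB$ has the following properties.
\begin{enumerate}
\item[(i)] $B=[H,A_t]$ for some matrix $H$.
\item[(ii)] If $B$ is written in the form~\eqref{eq:centralizer} with respect to $A_t$, then $b_{ij}(0)=0$ whenever $\lambda_i=\lambda_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $A_t$ is nilpotent, and the ranks of its powers are constant outside a finite set of values of $t$. The remaining $A_t$ thus lie in a single conjugacy class. This class is a submanifold of $M_r(\bC)$, with tangent space $\{[H,A_t]:H\in M_r(\bC)\}$ at $A_t$. Differentiating in $t$ gives (i).

If $M$ commutes with $A_t$, then (i) gives $\tr(BM)=\tr(H[A_t,M])=0$. When $\lambda_i=\lambda_j$, take for $M$ the map which sends summand $i$ identically onto summand $j$ and kills the other summands. Then $\tr(BM)=\lambda_i\,b_{ij}(0)$, which proves (ii).
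\end{proof}

Now let $f_1,\dots,f_s\in\cO[x]$ be monic polynomials such that
\begin{equation}\label{eq:chain}
f_i\equiv x^{\lambda_i}\pmod{\e},\qquad f_{i+1}\mid f_i,\qquad f_1\text{ is squarefree in }K[x].
\end{equation}
Put $L=\bigoplus_i\cO[x]/(f_i)$. The monomials of degree less than $\lambda_i$ in the summands form an $\cO$-basis of $L$. This identifies $L/\e L$ with $\bC^r$, on which multiplication by $x$ induces $A$. We call $Y\in M_s(\cO[x])$ \emph{compatible} if $f_i/f_j$ divides $Y_{ij}$ for all $i<j$. Diagonal matrices are compatible.

For a monic irreducible factor $g$ of $f_1$, let $k(g)$ be the last index $k$ such that $g\mid f_k$. Let $\rho_g:L\to(\cO[x]/(g))^{k(g)}$ reduce the first $k(g)$ coordinates modulo $g$ and forget the others.

\begin{lemma}\label{lem:lift}
\begin{enumerate}
\item[(i)] Every compatible matrix defines an $\cO[x]$-linear endomorphism of $L$.
\item[(ii)] Let $B$ be given by~\eqref{eq:centralizer}. Put $\widehat B_{ij}=b_{ij}f_i/f_j$ for $i<j$, and $\widehat B_{ij}=b_{ij}$ for $i\ge j$. Then $\widehat B$ is compatible and induces $B$ on $L/\e L$.
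\item[(iii)] The maps $\rho_g$ give an isomorphism $L\otimes_\cO K\to\bigoplus_g(K[x]/(g))^{k(g)}$. On the summand indexed by $g$, a compatible matrix acts through its top left block of size $k(g)$, reduced modulo $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) we need $f_i\mid Y_{ij}f_j$. This is compatibility when $i<j$, and follows from $f_i\mid f_j$ when $i\ge j$. Part (ii) holds because $f_i/f_j\equiv x^{\lambda_i-\lambda_j}\pmod\e$ for $i<j$. The isomorphism in (iii) is the Chinese remainder theorem. Finally, if $i\le k(g)<j$, then $g$ divides $f_i/f_j$ and hence $Y_{ij}$. So the forgotten coordinates do not contribute to the retained ones.
\end{proof}

\subsection{Degree reduction for polynomial matrices}

The next lemma shows that the degree of a perturbation is unaffected by a change of lattice at $\e=0$.

\begin{lemma}\label{lem:reduction}
Let $X,Y\in M_r(\bC[\e])$ have degrees at most $d_1,d_2$, and be simultaneously diagonalizable for all but finitely many values of $\e$. Let $\Lambda\subseteq\cO^r$ be an $\cO$-submodule of rank $r$ which is stable under $X$ and $Y$. Let $A,B$ be the matrices of the induced maps on $\Lambda/\e\Lambda$, in some basis.

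Then there are $X',Y'\in M_r(\bC[\e])$ of degrees at most $d_1,d_2$, simultaneously diagonalizable for all but finitely many values of $\e$, such that $X'(0)=A$ and $Y'(0)=B$.
\end{lemma}

\begin{proof}
Fix $N$ with $\e^N\cO^r\subseteq\Lambda$. For a space $\cP$ of polynomial vectors, let $\cP_{<N}$ and $\cP_{\le N}$ be the subspaces of vectors of degree $<N$ and $\le N$. Call a $\bC[\e]$-submodule $\cP\subseteq\Lambda\cap\bC[\e]^r$ \emph{admissible} if
\begin{enumerate}
\item[(a)] $\cP$ is stable under $X$ and $Y$;
\item[(b)] $\cP$ maps onto $\Lambda/\e\Lambda$;
\item[(c)] $\dim\cP_{\le N}=\dim\cP_{<N}+r$.
\end{enumerate}
The module $\Lambda\cap\bC[\e]^r$ is admissible. Indeed, (b) follows by truncating vectors of $\Lambda$ modulo $\e^{N+1}$, and (c) holds because the module contains $\e^N\bC^r$. Choose an admissible $\cP$ for which $\dim\cP_{<N}$ is least.

Suppose that $\cP_{<N}$ contains a vector $u_0\ne0$. Pick $c\ne0$ such that $u_0(c)\neq0$ and $X(c),Y(c)$ are simultaneously diagonalizable. Their common left eigenvectors span the dual space, so one of them, $\varphi$, satisfies $\varphi u_0(c)\ne0$. Consider the submodule
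\[
\cP'=\{u\in\cP:\varphi u(c)=0\}.
\]
It satisfies (a) because $\varphi$ is a common eigenvector. It satisfies (b) because it contains $(\e-c)\cP$. Passing from $\cP$ to $\cP'$ lowers both dimensions in (c) by exactly one. This contradicts minimality, so $\cP_{<N}=0$.

By (c), $\cP_{\le N}$ has a basis $u_1,\dots,u_r$. The coefficients of $\e^N$ in these vectors are linearly independent, since $\cP_{<N}=0$. By repeatedly cancelling leading terms, we can write any $u\in\cP$ of degree $d$ as $\sum_ih_iu_i$ with $h_i\in\bC[\e]$ and $\deg h_i\le d-N$. In particular, by (b), the $u_i$ give a basis of $\Lambda/\e\Lambda$. After a constant change of basis, it is the basis in the statement.

Let $M$ be the matrix with columns $u_i$, so that $\det M\ne0$. Applying the preceding paragraph to $Xu_i$ and $Yu_i$ gives $XM=MX'$ and $YM=MY'$, with $\deg X'\le d_1$ and $\deg Y'\le d_2$. Reduction modulo $\e\Lambda$ shows that $X'(0)=A$ and $Y'(0)=B$. Wherever $\det M$ does not vanish, the pair $(X',Y')$ is conjugate to $(X,Y)$.
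\end{proof}

\subsection{Facts on rank and border rank of tensors}

We use two elementary observations, both of which also appear in~\cite{GKO26}.

\begin{lemma}\label{lem:tensors}
\begin{enumerate}
\item[(i)] If $C_2,\dots,C_p\in M_r(\bC)$ are simultaneously diagonalizable, then $[I,C_2,\dots,C_p]$ has rank at most $r$.
\item[(ii)] If $T$ has an $(r,3)$-generic factorization, then $\Brank(T)\ge r$. Moreover, $T$ has the same border rank, degeneration order and error degree as $C=[I,Z_2Z_1^{-1},\dots,Z_pZ_1^{-1}]$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), all slices are linear combinations of the $r$ rank one projectors attached to a common eigenbasis.

In (ii), $T_k=FC_k(Z_1F')$. The matrix $F$ has a left inverse and $Z_1F'$ has a right inverse. Hence each of $T$ and $C$ is obtained from the other by constant linear maps on the tensor factors. Such maps preserve the length and order of a border decomposition. They increase neither the rank of a tensor nor the degree of a curve. Finally, a border decomposition of $C$ writes a matrix $\e^q(I+O(\e))$ as a sum of matrices of rank at most one, so its length is at least $r$.
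\end{proof}

%==========================================================
\section{Approximately Simultaneously Diagonalizable Matrices}\label{sec:asd}
%==========================================================

\subsection{A perturbation with small poles}

\begin{proposition}\label{prop:poles}
Let $A,B\in M_r(\bC)$ commute, and put $\ell=\ell(A,B)$. There are rank one projectors $P_1,\dots,P_r\in M_r(K)$, with $\sum_iP_i=I$ and $P_iP_j=0$ for $i\ne j$, and scalars $\alpha_i,\beta_i\in\cO$, such that
\begin{enumerate}
\item[(i)] $\sum_i\alpha_iP_i$ and $\sum_i\beta_iP_i$ lie in $M_r(\cO)$ and have constant terms $A$ and $B$;
\item[(ii)] $\nu(P_i)\ge-\min(2\ell-2,\,r-1)$ for every $i$.
\end{enumerate}
If $A$ is 1-regular, we can also require $\nu(P_i)\ge-(\ell-1)$.
\end{proposition}

\begin{proof}
We may treat the joint generalized eigenspaces separately and subtract scalar matrices. So we assume that $A$ and $B$ are nilpotent. Replacing $A$ by $A+tB$, we may also assume that property (ii) of Lemma~\ref{lem:generic} holds for $A$. If $A$ was 1-regular, a generic choice of $t$ leaves it a single Jordan block. We use the notation of Section~\ref{sec:centralizer}, and note that $\lambda_1\le\ell$.

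Let $\kappa$ be the largest integer $k\ge2$ such that $k$ and $k-1$ both occur among the $\lambda_i$. If there is none, let $\kappa=1$. We will obtain $\nu(P_i)\ge-q$ with
\[
q=\lambda_1+\kappa-2.
\]
This is enough. Indeed, $\kappa\le\lambda_1$ gives $q\le2\ell-2$. If $\kappa\ge2$, there is a block of size $\kappa-1$ besides the first block, so $q\le r-1$. If $\kappa=1$, which includes the case of a single block, then $q=\lambda_1-1\le\min(\ell-1,r-1)$.

\medskip\noindent\textbf{Choosing the eigenvalues.}
For $1\le a\le\lambda_1$, put $\omega_a=2$ if $a\le\kappa$ and $\omega_a=1$ otherwise. Define
\[
\xi_a=a\,\e^{\omega_a},\qquad f_i=\prod_{a\le\lambda_i}(x-\xi_a),\qquad \phi(k)=\sum_{a=2}^k\omega_a .
\]
Then~\eqref{eq:chain} holds and $\phi(\lambda_1)=q$. The sequence $\omega_a$ is nonincreasing, and $\nu(\xi_a-\xi_b)=\omega_{\max(a,b)}$ for $a\ne b$. Consequently
\begin{align}
\nu\bigl(f_i'(\xi_a)\bigr)&\le\phi(\lambda_i)&&\text{for }a\le\lambda_i,\label{eq:val1}\\
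\nu\bigl((f_i/f_j)(\xi_a)\bigr)&=\phi(\lambda_i)-\phi(\lambda_j)&&\text{for }a\le\lambda_j\le\lambda_i.\label{eq:val2}
\end{align}
Let $\sigma_i$ be the number of distinct block sizes greater than $\lambda_i$. From one block size to the next larger one, $\phi$ increases by at least $2$. This is clear if the sizes differ by at least $2$. If they are $k-1$ and $k$, then $k\le\kappa$ and $\omega_k=2$. Hence
\begin{equation}\label{eq:val3}
\phi(\lambda_i)-\phi(\lambda_j)\ge2(\sigma_j-\sigma_i)\qquad\text{for }\lambda_i\ge\lambda_j.
\end{equation}

\noindent\textbf{Diagonalizing the lift of $B$.}
Let $s_a$ be the number of blocks of size at least $a$. By Lemma~\ref{lem:lift}, evaluation at the $\xi_a$ identifies $L\otimes K$ with $\bigoplus_aK^{s_a}$. On the $a$-th summand, $x$ acts as the scalar $\xi_a$ and $\widehat B$ acts as $(\widehat B_{ij}(\xi_a))_{i,j\le s_a}$. We claim that
\begin{equation}\label{eq:val4}
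\nu\bigl(\widehat B_{ij}(\xi_a)\bigr)\ge1+\sigma_j-\sigma_i\qquad\text{for }i,j\le s_a.
\end{equation}
If $\lambda_i>\lambda_j$, then $\sigma_j-\sigma_i\ge1$, and the claim follows from~\eqref{eq:val2} and~\eqref{eq:val3}. If $\lambda_i=\lambda_j$, it follows from $b_{ij}(0)=0$. If $\lambda_i<\lambda_j$, the right hand side is at most $0$.

Put $S_a=\diag(\e^{\sigma_1},\dots,\e^{\sigma_{s_a}})$. By~\eqref{eq:val4}, $\widehat B$ acts on the $a$-th summand as $\e S_a^{-1}M_aS_a$ for some $M_a\in M_{s_a}(\cO)$. For a large enough constant $c$, each matrix $M_a(0)+cD_{s_a}$ has distinct eigenvalues. By Hensel's lemma, the eigenvalues of $M_a+cD_{s_a}$ then lie in $\cO$, and their differences are units. Lagrange's formula shows that the rank one spectral projectors $\pi$ of $M_a+cD_{s_a}$ have entries in $\cO$.

Let $X$ be multiplication by $x$ and let $Y=\widehat B+c\,\e D_s$. These endomorphisms of $L$ reduce to $A$ and $B$. For each $a$ and each $\pi$ as above, let $P$ act as $S_a^{-1}\pi S_a$ on the $a$-th summand and as $0$ on the others. These $\sum_as_a=r$ projectors diagonalize both $X$ and $Y$, with eigenvalues in $\cO$. This proves (i).

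\medskip\noindent\textbf{Bounding the poles.}
By Lagrange interpolation, $P$ sends $(h_1,\dots,h_s)\in L$ to the vector whose $i$-th coordinate is $0$ for $i>s_a$, and is
\[
\frac{f_i(x)}{(x-\xi_a)\,f_i'(\xi_a)}\sum_{j\le s_a}\e^{\sigma_j-\sigma_i}\,\pi_{ij}\,h_j(\xi_a)
\]
for $i\le s_a$. By~\eqref{eq:val1}, the coefficients of this polynomial have valuation at least $-\phi(\lambda_i)-\sigma_i$. Since $\sigma_1=0$, inequality~\eqref{eq:val3} gives $\phi(\lambda_i)+\sigma_i\le\phi(\lambda_1)=q$. Therefore $\nu(P)\ge-q$ in the monomial basis of $L$.
\end{proof}

\subsection{A perturbation of degree two}

We now prove Theorem~\ref{thm:MT}. The matrix $B$ preserves the generalized eigenspaces of $A$. Treating these separately and subtracting scalars, we may assume that $A$ is nilpotent. Put $\lambda_{s+1}=0$, $\mu_k=\lambda_k-\lambda_{k+1}$ and $J=\{k\le s:\mu_k>0\}$. Define
\[
g_k=\begin{cases}x^{\mu_k}-k\e&\text{if }k\in J,\\ 1&\text{otherwise,}\end{cases}\qquad\qquad f_i=g_ig_{i+1}\cdots g_s.
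\]
The polynomials $g_k$ with $k\in J$ are distinct and irreducible, so~\eqref{eq:chain} holds, and $k(g_k)=k$. The substitution $\e=x^{\mu_k}/k$ identifies $\cO[x]/(g_k)$ with $\bC[[x]]$. Put
\[
\widetilde L=\bigoplus_{k\in J}\bC[[x]]^k,\qquad \cG=\prod_{k\in J}M_k(\bC[[x]]).
\]
\emph{In the $k$-th component of either space, $\e$ stands for $x^{\mu_k}/k$.} The algebra $\cG$ acts on $\widetilde L$, and this action commutes with $x$ and $\e$.

By Lemma~\ref{lem:lift}(iii), we may regard $L$ as an $\cO$-submodule of full rank $r$ in $\widetilde L$. Fix $N$ such that $\e^N\widetilde L\subseteq L$, and let
\[
\cE=\{Y\in\cG:YL\subseteq L\}.
\]
This is an $\cO$-subalgebra of $\cG$ containing $\e^N\cG$. Again by Lemma~\ref{lem:lift}, every compatible matrix defines an element of $\cE$, namely the tuple of its top left blocks reduced modulo the $g_k$. In particular, $\cE$ contains $\widehat B$ and $D=(D_k)_{k\in J}$.

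For $d\in\{1,2\}$, let $\cV_d\subseteq\cG$ be the space of tuples whose $k$-th component has polynomial entries of degree at most $d\mu_k$ in $x$. Then $\e\cV_1\subseteq\cV_2$ and $\cV_2+\e\cG=\cG$. Put $W=(W_k)_{k\in J}$, $\eta=1+\e$ and $U=\exp(W/\eta)$. The element $U$ is invertible in $\cG$, and $[W,D]=W$ gives $UDU^{-1}=D+W/\eta$. Hence
\begin{equation}\label{eq:base}
Y_0:=U(\e\eta D)U^{-1}=\e(\eta D+W)\in\cV_2.
\end{equation}

The following lemma is the central computation.

\begin{lemma}\label{lem:span}
We have $\cG=U^{-1}\cV_2U+\e[D,\cG]+\e\cE$.
\end{lemma}

\begin{proof}
Since $\cG=U^{-1}\cV_2U+\e\cG$ and $\e\cV_1\subseteq\cV_2$, it is enough to show that
\[
\cG=U^{-1}\cV_1U+[D,\cG]+\cE.
\]
The space $[D,\cG]$ consists of all tuples of matrices with zero diagonal, so only diagonal entries matter. Say that the $i$-th diagonal entry of the $k$-th component is in \emph{position} $(i,k)$, and order the positions lexicographically. Fix a position $(i,k)$ and a series $\psi\in\bC[[x]]$. We will find an element of $U^{-1}\cV_1U+\cE$ which equals $\psi$ in position $(i,k)$ and vanishes in all earlier positions. The lemma then follows by triangular elimination.

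\medskip\noindent\textbf{Terms of low order.}
Let $v\in\cV_1$ have $k$-th component $\sum_{b=i}^kv_bE_{bi}$ and all other components zero. As $U$ is upper triangular, the first $i-1$ columns of the $k$-th component of $U^{-1}vU$ are zero. So $U^{-1}vU$ vanishes in all earlier positions. Its entry in position $(i,k)$ is
\[
\sum_{b=i}^k\frac{(-1)^{b-i}}{(b-i)!}\,\frac{v_b}{\eta^{\,b-i}}
=\frac1{\eta^{\,k-i}}\sum_{b=i}^k\frac{(-1)^{b-i}}{(b-i)!}\,v_b\,\eta^{\,k-b}.
\]
Here $\eta=1+x^{\mu_k}/k$ has degree $\mu_k$, and the $v_b$ are arbitrary polynomials of degree at most $\mu_k$. Expansion in base $\eta$ shows that the last sum can be any polynomial of degree less than $(k-i+1)\mu_k$. Since $\eta$ is a unit of $\bC[[x]]$, we can make this entry congruent to $\psi$ modulo $x^{(k-i)\mu_k}$.

\medskip\noindent\textbf{Terms of high order.}
For $h\in\cO[x]$, the matrix $h\,g_ig_{i+1}\cdots g_{k-1}E_{ii}$ is compatible, and so defines an element of $\cE$. It vanishes in all earlier positions, since $g_j$ is zero in the $j$-th component for $j\in J$. In the $k$-th component, a factor $g_j$ with $j<k$ is either $1$ or
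\[
x^{\mu_j}-\frac jk\,x^{\mu_k}.
\]
As $j\ne k$, this polynomial is nonzero and vanishes to order at most $\mu_k$ at $x=0$. There are $k-i$ factors, and $h$ can reduce to any element of $\bC[[x]]$. So the entry in position $(i,k)$ can be any multiple of $x^{(k-i)\mu_k}$. Adding the two elements gives the value $\psi$.
\end{proof}

\begin{lemma}\label{lem:implicit}
There are $Y=(Y_k)_{k\in J}\in\cV_2$ and an invertible element $G\in\cG$ such that $G^{-1}YG\in\widehat B+\e\cE$, and such that each $Y_k$ has $k$ distinct eigenvalues at $x=1$.
\end{lemma}

\begin{proof}
Let $\cH$ be a $\bC$-linear complement of $\e^{N+1}\cG$ in $\cG$. It has finite dimension. So does $\cG/\e\cE$, because $\e\cE\supseteq\e^{N+1}\cG$. For $H\in\cH$ close to $0$, the element $I+H$ is invertible in $\cG$. On a neighborhood of $(Y_0,0)$ in $\cV_2\times\cH$, define
\[
\Psi(Y,H)=(I+H)^{-1}U^{-1}YU(I+H)\ \bmod \e\cE.
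\]
This expression can be evaluated in the finite dimensional algebra $\cG/\e^{N+1}\cG$, so $\Psi$ is holomorphic. By~\eqref{eq:base}, $U^{-1}Y_0U=\e\eta D$, which lies in $\e\cE$. Thus $\Psi(Y_0,0)=0$, and the differential of $\Psi$ at this point is
\[
(v,H)\longmapsto U^{-1}vU+\e[D,\eta H]\ \bmod\e\cE.
\]
As $H$ ranges over $\cH$, the element $\eta H$ ranges over all classes modulo $\e^{N+1}\cG$. By Lemma~\ref{lem:span}, the differential is surjective. By the implicit function theorem, $\Psi$ therefore maps every neighborhood of $(Y_0,0)$ onto a set containing a neighborhood of $0$.

At $x=1$, the $k$-th component of $Y_0$ is $\frac1k\bigl((1+\frac1k)D_k+W_k\bigr)$, which has distinct eigenvalues. The same is true for all $Y$ close to $Y_0$. For small $t\ne0$, we can thus solve $\Psi(Y,H)=t\widehat B\bmod\e\cE$ with $Y$ having this property. Then $Y/t$ and $G=U(I+H)$ are as required.
\end{proof}

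\begin{proof}[Proof of Theorem~\ref{thm:MT}]
Take $Y$ and $G$ from Lemma~\ref{lem:implicit}, and let $X$ be multiplication by $x$ on $\widetilde L$. In the $k$-th component, use the $\cO$-basis formed by the vectors $x^ae_i$ with $0\le a<\mu_k$ and $i\le k$, where the $e_i$ are the unit vectors. This identifies $\widetilde L$ with $\cO^r$.

The entries of $X(x^ae_i)$ have degree at most $\mu_k$ in $x$, and those of $Y(x^ae_i)$ have degree less than $3\mu_k$. Substituting $x^{\mu_k}=k\e$, we see that $X$ and $Y$ are represented by matrices over $\bC[\e]$ of degrees at most $1$ and $2$.

At a value $\e=c\ne0$, these matrices represent the action of $x$ and $Y$ on
\[
\bigoplus_{k\in J}\bigl(\bC[x]/(x^{\mu_k}-kc)\bigr)^k\;\cong\;\bigoplus_{k\in J}\ \bigoplus_{\zeta:\ \zeta^{\mu_k}=kc}\bC^k.
\]
On the summand $(k,\zeta)$, they act as $\zeta I$ and $Y_k(\zeta)$. The discriminant of the characteristic polynomial of $Y_k$ is a polynomial in $x$ which does not vanish at $x=1$. Hence $Y_k(\zeta)$ is diagonalizable for all but finitely many $\zeta$. It follows that $X$ and $Y$ are simultaneously diagonalizable for all but finitely many $c$.

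Let $\Lambda=G(L)\subseteq\widetilde L$. We have $G^{-1}XG=X$ and $G^{-1}YG\in\widehat B+\e\cE$. So $\Lambda$ is stable under $X$ and $Y$. Under the isomorphism $L/\e L\to\Lambda/\e\Lambda$ given by $G$, the induced maps are $A$ and $B$. Lemma~\ref{lem:reduction}, with $d_1=1$ and $d_2=2$, completes the proof.
\end{proof}

\subsection{A linear perturbation for graded pairs}

For graded pairs the quadratic term is not needed. The perturbation below is modelled on the one attached to a principal nilpotent pair by Ginzburg~\cite{Ginzburg00}.

\begin{proposition}\label{prop:graded}
Let $\bC^r=\bigoplus_dV_d$, and let $A,B$ be commuting matrices which map each $V_d$ into $V_{d+1}$. There are $A_1,B_1$ such that $A+\e A_1$ and $B+\e B_1$ are simultaneously diagonalizable for all $\e\ne0$.
\end{proposition}

\begin{proof}
After replacing $A$ by $A+tB$, Lemma~\ref{lem:generic} gives $B=[H,A]$. Keeping only the part of $H$ of degree $0$, we may assume that $H$ preserves every $V_d$. Choose a Jordan basis for $A$ made of homogeneous vectors, and let $H'$ act as the scalar $i$ on the $i$-th Jordan chain. Then $H'$ commutes with $A$ and has distinct eigenvalues on each $V_d$. Adding a large multiple of $H'$ to $H$, we may assume that $H$ is diagonalizable.

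Let $\Delta$ act as $d$ on $V_d$, so that $[\Delta,A]=A$ and $[\Delta,H]=0$. Since $A$ commutes with both $[\Delta,A]$ and $[H,A]$,
\[
\exp(-A/\e)\,(\e\Delta)\exp(A/\e)=A+\e\Delta,\qquad \exp(-A/\e)\,(\e H)\exp(A/\e)=B+\e H.
\]
The matrices $\Delta$ and $H$ are simultaneously diagonalizable, so we can take $A_1=\Delta$ and $B_1=H$.
\end{proof}

%==========================================================
\section{Degree of Error and Order of Degeneration}\label{sec:border}
%==========================================================

We begin with square tensors whose first slice is the identity, and then deduce the results stated in the introduction.

\subsection{A lower bound on the order}

\begin{proposition}\label{prop:lower}
Let $C=[I,C_2,\dots,C_p]\in\bC^{r\times r\times p}$. Suppose that some linear combination $M$ of the slices has a Jordan block of size $\ell$. Then every border decomposition of $C$ of length $r$ has order at least $\ell-1$.
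\end{proposition}

\begin{proof}
Take a decomposition of order $q$, and put $C(\e)=C+\e Q(\e)$. Its slices are
\[
C_k(\e)=\e^{-q}\,U\Theta_kV^t,
\]
where $U$ and $V$ have columns $u_i(\e)$ and $v_i(\e)$, and $\Theta_k$ is the diagonal matrix of the $k$-th coordinates of the $w_i(\e)$. The slice $C_1(\e)$ is invertible over $\cO$. Hence $U$, $\Theta_1$ and $V$ are invertible over $K$, and $U^{-1}=\e^{-q}\Theta_1V^tC_1(\e)^{-1}$. The projectors $P_i=UE_{ii}U^{-1}$ therefore satisfy $\nu(P_i)\ge-q$.

Each matrix $C_k(\e)C_1(\e)^{-1}=U\Theta_k\Theta_1^{-1}U^{-1}$ lies in $M_r(\cO)$ and has constant term $C_k$. Taking a linear combination, we get $M(\e)=\sum_i\theta_iP_i\in M_r(\cO)$ with $M(0)=M$ and $\theta_i\in K$. The $\theta_i$ are roots of a monic polynomial over $\cO$. So they lie in $\cO$, and their constant terms are eigenvalues of $M$.

Let $\alpha$ be the eigenvalue of the given Jordan block, and put
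\[
h(x)=(x-\alpha)^{\ell-1}\prod_{\beta}(x-\beta)^{\ell-1},
\]
where $\beta$ ranges over the other eigenvalues of $M$. Then $h(M)\ne0$, while $\nu(h(\theta_i))\ge\ell-1$ for all $i$. It follows that
\[
0=\nu\bigl(h(M(\e))\bigr)=\nu\Bigl(\sum_ih(\theta_i)P_i\Bigr)\ge\ell-1-q.\qedhere
\]
\end{proof}

\subsection{The undercomplete case}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
By Lemma~\ref{lem:tensors}(ii), we may work with $C=[I,A,B,C_4,\dots,C_p]$, and we know that $\Brank(C)\ge r$. Write $C_k=h_k(A,B)$ for polynomials $h_k$, with $h_1=1$.

Take $P_i,\alpha_i,\beta_i$ from Proposition~\ref{prop:poles}. Put $q=\ell-1$ if $A$ is 1-regular, and $q=\min(2\ell-2,r-1)$ otherwise. Each $\e^qP_i$ is a rank one matrix over $\cO$, so it equals $u_iv_i^t$ with $u_i,v_i\in\cO^r$. To see this, choose an entry of least valuation, let $u_i$ be its column, and let $v_i^t$ be its row divided by that entry.

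Let $w_i=(h_k(\alpha_i,\beta_i))_{k\le p}\in\cO^p$. The $k$-th slice of $\sum_iu_i\otimes v_i\otimes w_i$ is
\[
\e^q\sum_ih_k(\alpha_i,\beta_i)P_i=\e^q\,h_k\Bigl(\sum_i\alpha_iP_i,\ \sum_i\beta_iP_i\Bigr)\equiv\e^qC_k\pmod{\e^{q+1}}.
\]
Truncating all vectors modulo $\e^{q+1}$ gives a border decomposition of length $r$ and order $q$. Thus $\Brank(C)=r$ and $\ord(C)\le q$. Proposition~\ref{prop:lower} gives $\ord(C)\ge\ell-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:order} with $p=3$ gives $\Brank(T)=r$ and $\ord(T)\le r-1$. Apply Theorem~\ref{thm:MT} to $A=Z_2Z_1^{-1}$ and $B=Z_3Z_1^{-1}$. By Lemma~\ref{lem:tensors}(i), the curve
\[
[\,I,\ A+\e A_1,\ B+\e B_1+\e^2B_2\,]
\]
has rank at most $r$ for all but finitely many $\e$. So $\edeg(T)\le2$ by Lemma~\ref{lem:tensors}(ii). Finally, the tensor $[I,W_r,W_r^2]$ satisfies the hypotheses with $\ell=r$, so its order is exactly $r-1$.
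\end{proof}

\begin{corollary}\label{cor:compare}
Let $T$ be as in Theorem~\ref{thm:main}. Then $\edeg(T)\le\ord(T)$, and $\Rank(T^{\otimes N})\le(2N+1)r^N$ for all $N\ge1$.
\end{corollary}

\begin{proof}
Keep the notation $A,B,\ell$. Since $\ord(T)\ge\ell-1$, the first claim follows if we show that $\edeg(T)\le\ell-1$. For $\ell\ge3$, this is Theorem~\ref{thm:main}. For $\ell=1$, the matrices $A$ and $B$ are simultaneously diagonalizable, so $\edeg(T)=0$.

Let $\ell=2$. Restrict to a joint generalized eigenspace and subtract scalars. Then $(A+tB)^2=0$ for all $t$, so $A^2=AB=B^2=0$. Proposition~\ref{prop:graded} applies, with $V_1$ the sum of the images of $A$ and $B$, and $V_0$ a complement of $V_1$. Taking the direct sum of these perturbations gives $\edeg(T)\le1$.

For the second claim, let $T(\e)$ be the curve of degree at most $2$ given by Theorem~\ref{thm:main}. Then $T(\e)^{\otimes N}$ has degree at most $2N$, and has rank at most $r^N$ for all but finitely many $\e$. Its value at $0$ is a linear combination of its values at $2N+1$ such points.
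\end{proof}

\subsection{Overcomplete decomposition}\label{sec:over}

A \emph{commuting extension} of size $r$ of a pair of $n\times n$ matrices is a pair of commuting $r\times r$ matrices whose top left blocks are the given ones; see~\cite{Koiran24,GKO26}.

\begin{corollary}
Let $T\in\bC^{n\times n\times3}$ have an invertible first slice, and suppose that $(T_2T_1^{-1},T_3T_1^{-1})$ has a commuting extension of size $r$. Then:
\begin{enumerate}
\item[(i)] there is a polynomial curve $T(\e)$ of degree at most $2$ such that $T(0)=T$ and $\Rank(T(\e))\le r$ for all but finitely many $\e$;
\item[(ii)] $T$ has a border decomposition of length $r$ and order at most $r-1$.
\end{enumerate}
In particular, if $\Brank(T)=r$, then $\edeg(T)\le2$ and $\ord(T)\le r-1$.
\end{corollary}

\begin{proof}
Let $(A,B)$ be the extension. The tensor $T$ is obtained from $[I_r,A,B]$ by taking the top left $n\times n$ block of each slice and multiplying it on the right by $T_1$. These are constant linear maps on the first two tensor factors. Apply them to the curve and to the border decomposition which Theorem~\ref{thm:main} provides for $[I_r,A,B]$.
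\end{proof}

\end{document}
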